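\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\db}{\overline{B}}
\newcommand{\du}{\overline{U}}
\newcommand{\dt}{\overline{T}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{propo}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title[Groups of finite Morley rank with a dense $\PSL_2$]{Groups of finite Morley rank with a dense $\PSL_2$ and supertight automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an infinite simple group of finite Morley rank whose Pr\"ufer $2$-rank is $1$. Karhum\"aki and U\u{g}urlu Kowalski showed that if $G$ has a supertight automorphism all of whose positive powers have pseudofinite fixed-point subgroups, then $G$ is $\PGL_2$ over an algebraically closed field of characteristic $\neq 2$. We give a short proof. It rests on a result that involves no automorphism: a group of finite Morley rank which is the definable closure of a copy of $\PSL_2(F)$, with $F$ infinite of characteristic $\neq 2$, maps definably onto $\PGL_2(K)$ for some algebraically closed field $K\supseteq F$.
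\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper simplifies the proof of a known case of the central conjecture on groups of finite Morley rank. For the general theory of these groups, see \cite{BN,ABC}.

\begin{conjecture}[Cherlin and Zilber]
Every infinite simple group of finite Morley rank is an algebraic group over some algebraically closed field.
\end{conjecture}

Hrushovski \cite{Hru} suggested approaching the conjecture through the fixed points of a generic automorphism, which should form a pseudofinite group. \emph{Supertight} automorphisms (Definition~\ref{def:tight}) are an algebraic substitute for generic ones, and Kowalski and U\u{g}urlu Kowalski \cite{KK} have recently shown that generic automorphisms are indeed supertight. Our aim is a new proof of the following identification theorem, in which ${\rm pr}_2$ is the Pr\"ufer $2$-rank.

\begin{theorem}[{Karhum\"aki and U\u{g}urlu Kowalski \cite[Theorem 1.2]{KU}}]\label{th:main}
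Suppose that $G$ is an infinite simple group of finite Morley rank, that ${\rm pr}_2(G)=1$, and that $\alpha$ is a supertight automorphism of $G$ with $C_G(\alpha^n)$ pseudofinite for every $n\geqslant 1$. Then $G\cong\PGL_2(K)$ for an algebraically closed field $K$ of characteristic $\neq 2$.
\end{theorem}

Call a subgroup of $G$ \emph{dense} if it lies in no proper definable subgroup. All we shall use about $\alpha$ is that the single group $C_G(\alpha)$ is pseudofinite and dense. By a theorem of U\u{g}urlu \cite{Ugurlu}, $G$ then has a dense (twisted) Chevalley subgroup, and the next two results complete the proof.

\begin{theorem}\label{th:dense}
Let $G$ be a group of finite Morley rank with a dense subgroup $S=\PSL_2(F)$, where $F$ is an infinite field of characteristic $\neq 2$. Then there are a definable algebraically closed field $K\supseteq F$ and a definable surjective homomorphism $G\to\PGL_2(K)$ which restricts to the natural inclusion on $S$.
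\end{theorem}

\begin{propo}[{cf.\ \cite[Proposition 1.4]{KU}}]\label{prop:type}
Let $G$ be an infinite simple group of finite Morley rank with ${\rm pr}_2(G)=1$. If $S\leqslant G$ is a simple (twisted) Chevalley group over a pseudofinite field $F$, then ${\rm char}(F)\neq 2$ and $S\cong\PSL_2(F)$.
\end{propo}

The only earlier proof of Theorem~\ref{th:main} that we know of is the one in \cite{KU}. It starts from a dense $\PSL_2(F)$ and studies the definable closures of its standard subgroups, passing repeatedly to powers of $\alpha$. It determines the centraliser of an involution by means of theorems on $2$-tori and shows that $C_G(\alpha)=\PGL_2(F)$. Frobenius groups and a rank count on involutions then yield a Bruhat decomposition of $G$, and the theorem of Delahan and Nesin on split Zassenhaus groups \cite{DN} identifies $G$. Karhum\"aki \cite{Kar} later extended part of this analysis to other Lie types.

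We keep the starting point and the definable closures, but need none of the subsequent steps. The closure of a root subgroup turns out to be a definable ring, and $K$ is a residue field of it. The inclusion $S\to\PGL_2(K)$ is then the restriction of a definable partial map, and this alone forces it to extend to a homomorphism on $G$. Beyond the basic properties of rank and of definable closures, Theorem~\ref{th:dense} uses only Macintyre's theorem on fields. The deeper results that we quote, Fact~\ref{fact:sylow} and Theorem~\ref{th:ugurlu}, serve only to reach the starting point, as they do in \cite{KU}.

Several ideas are borrowed. Lemma~\ref{lem:hull} is a form of Wagner's theorem that a subgroup of a stable group has the same generic properties as its definable hull \cite{Wagner}; we include a direct proof. Lemma~\ref{lem:ring} adapts the proof of Zilber's field theorem (see \cite[Chapter 9]{BN}). For linear representations, Kassabov and Sapir \cite{KS} and Rapinchuk \cite{Rap} similarly put a ring structure on the Zariski closure of a root subgroup. Taking the closure of a graph, as in Lemma~\ref{lem:extend}, is a familiar device in rigidity theory. The use of Sylow $2$-subgroups in Proposition~\ref{prop:type} comes from \cite{KU}; we replace the appeal made there to the Gorenstein--Walter theorem by an inspection of Lie types.

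Section~\ref{sec:prelim} lists the background and proves two lemmas on definable closures. Proposition~\ref{prop:type} is proved in Section~\ref{sec:pf}, and Section~\ref{sec:tight} recalls supertight automorphisms. Section~\ref{sec:proof} contains the proofs of Theorems~\ref{th:main} and~\ref{th:dense}. In Section~\ref{sec:remarks} we also recover the version of Theorem~\ref{th:main} for connected groups given in \cite{KU}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Groups of finite Morley rank}
Definable sets may involve parameters and quotients by definable equivalence relations. We write $\rk$ for the Morley rank, with $\rk(\emptyset)=-1$. If $H$ is a subgroup of a group $G$ of finite Morley rank, its \emph{definable closure} $\overline{H}$ is the smallest definable subgroup containing it. Thus $H$ is dense exactly when $\overline H=G$.

\begin{fact}[{\cite[Lemma 5.35]{BN}}]\label{fact:closure}
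Let $A$ and $H$ be subgroups of a group of finite Morley rank. If $A$ normalises $H$, then $\overline A$ normalises $\overline H$. If $H$ is abelian, so is $\overline H$.
\end{fact}

\begin{fact}[Macintyre \cite{Mac}]\label{fact:mac}
An infinite field of finite Morley rank is algebraically closed.
\end{fact}

The \emph{Pr\"ufer $2$-rank} of $G$ is the largest $k$ such that $(\mathbb Z_{2^\infty})^k$ embeds in $G$. The group has \emph{odd type} if its Sylow $2$-subgroups are finite extensions of $(\mathbb Z_{2^\infty})^k$ with $k\geqslant1$.

\begin{fact}\label{fact:sylow}
Let $G$ be a connected group of finite Morley rank with ${\rm pr}_2(G)=1$.
\begin{enumerate}[(1)]
\item \emph{(\cite[I.6]{ABC}).} The Sylow $2$-subgroups of $G$ are conjugate.
\item \emph{(The mixed type theorem, \cite{ABC}).} If $G$ is simple, then it has odd type.
\item \emph{(Deloro and Jaligot \cite[Proposition 27]{DJ}).} If $G$ has odd type, then its Sylow $2$-subgroups are isomorphic to those of $\mathbb C^\times$, of $\PSL_2(\mathbb C)$ or of $\SL_2(\mathbb C)$.
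\end{enumerate}
\end{fact}

\subsection{Two lemmas on definable closures}

\begin{lemma}[cf.\ Wagner \cite{Wagner}]\label{lem:hull}
Let $G$ be a group of finite Morley rank, $H$ any subgroup, and $X\subseteq G$ a definable set containing $H$. Then $\overline H\subseteq XX^{-1}$.
\end{lemma}

\begin{proof}
Among the definable sets $Y$ with $H\subseteq Y\subseteq X$, choose one of least rank $r$ and, subject to this, of least degree. Its generic stabiliser
\[\Sigma=\{g\in G:\rk(Y\mathbin{\triangle} gY)<r\}\]
is a subgroup of $G$, and it is definable because rank is definable. For $h\in H$ we have $H\subseteq Y\cap hY\subseteq X$. By minimality, $Y\cap hY$ has the same rank and degree as $Y$, and hence as $hY$; so $h\in\Sigma$. It follows that $\overline H\leqslant\Sigma$. Finally, if $g\in\Sigma$, then $gY$ meets $Y$, so $g\in YY^{-1}$.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $G$ be a group of finite Morley rank, $S$ a dense subgroup, and $L$ a group definable in $G$. Let $f:\Omega\to L$ be a definable map, where $S\subseteq\Omega\subseteq G$. If $f|_S$ is a homomorphism, then $f|_S$ extends to a definable homomorphism $G\to L$.
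\end{lemma}

\begin{proof}
Let $\Delta\leqslant G\times L$ be the graph of $f|_S$. The projection of $\overline\Delta$ to $G$ is a definable subgroup containing $S$, so it is $G$. Suppose that $(1,\ell)\in\overline\Delta$. The graph of $f$ is a definable set containing $\Delta$, so Lemma~\ref{lem:hull} gives $x,y\in\Omega$ with
\[(1,\ell)=(x,f(x))\,(y,f(y))^{-1}.\]
Then $x=y$, whence $\ell=1$. Thus $\overline\Delta$ is the graph of a homomorphism $G\to L$.
\end{proof}

\section{Chevalley subgroups over pseudofinite fields}\label{sec:pf}

A group or field is \emph{pseudofinite} if it is an infinite model of the theory of finite groups or finite fields, respectively. Our reference for (twisted) Chevalley groups is \cite{Carter}. For the types ${}^2A_n$, ${}^2D_n$, ${}^3D_4$ and ${}^2E_6$, the field $F$ is understood to be the fixed field of the twisting automorphism.

\begin{proof}[Proof of Proposition~\ref{prop:type}]
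By Fact~\ref{fact:sylow}, either every finite $2$-subgroup of $G$ is cyclic or dihedral, or every one is cyclic or generalised quaternion. Hence:
\begin{enumerate}[(a)]
\item $S$ has no elementary abelian subgroup of order $8$;
\item $S$ does not contain both a Klein four-group and the quaternion group $Q_8$.
\end{enumerate}
In characteristic $2$, the centre of a root subgroup is an infinite elementary abelian $2$-group, so ${\rm char}(F)\neq2$ by (a). A group of type ${}^2G_2$ contains ${}^2G_2(3)'\cong\SL_2(8)$, so (a) excludes this type too.

Suppose that $S$ is not of type $A_1$. Then it contains a central quotient of ${\rm Sp}_4(F)$, ${\rm SU}_3(F)$ or $\SL_3(F)$. The first occurs in type $B_2$ and the second in type ${}^2A_n$ ($n\geqslant 2$). The third occurs in all remaining types, since their root systems have a closed subsystem $A_2$, fixed pointwise by the twist if there is one.

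In $F$, as in every finite field, we can solve $a^2+b^2=-1$. The matrices
\[\begin{pmatrix}0&-1\\1&0\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}a&b\\b&-a\end{pmatrix}\]
then generate a copy of $Q_8$ in $\SL_2(F)$. Each of $\SL_3(F)$ and ${\rm SU}_3(F)$ contains $\SL_2(F)$ and a four-group of diagonal matrices (in an orthogonal basis, in the unitary case), and has centre of odd order. The group ${\rm Sp}_4(F)$ contains $\SL_2(F)\times\SL_2(F)$, so ${\rm PSp}_4(F)$ contains $(Q_8\times Q_8)/\langle(-1,-1)\rangle$. Here the first factor gives a copy of $Q_8$ and the diagonal gives a four-group. Every case contradicts (b).
\end{proof}

\section{Supertight automorphisms}\label{sec:tight}

\begin{definition}[{\cite[Definition 4.1]{KU}}]\label{def:tight}
Let $\alpha$ be an automorphism of an infinite connected group $G$ of finite Morley rank. It is \emph{tight} if $C_H(\alpha)$ is dense in $H$ whenever $H\leqslant G$ is definable and connected with $\alpha(H)=H$. It is \emph{supertight} if all its positive powers are tight and $C_G(\alpha^m)<C_G(\alpha^n)$ whenever $m$ is a proper divisor of $n$.
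\end{definition}

Taking $H=G$ shows that $C_G(\alpha)$ is dense in $G$. This is the hypothesis of the following theorem.

\begin{theorem}[{U\u{g}urlu \cite[Theorem 3.1]{Ugurlu}}]\label{th:ugurlu}
If $\alpha$ is an automorphism of an infinite simple group $G$ of finite Morley rank, and $C_G(\alpha)$ is pseudofinite and dense, then some normal subgroup of $C_G(\alpha)$ is a simple (twisted) Chevalley group over a pseudofinite field.
\end{theorem}

This theorem depends on the classification of finite simple groups. Karhum\"aki \cite[Section 4]{Kar} observed that the finite simple groups of $2$-rank at most $2$ suffice when ${\rm pr}_2(G)=1$.

\section{Proof of the main theorem}\label{sec:proof}

We begin by reducing Theorem~\ref{th:main} to Theorem~\ref{th:dense}.

\begin{proof}[Proof of Theorem~\ref{th:main}, assuming Theorem~\ref{th:dense}]
Let $S\unlhd C_G(\alpha)$ be given by Theorem~\ref{th:ugurlu}. By Fact~\ref{fact:closure}, $\overline S$ is normal in $\overline{C_G(\alpha)}=G$, so $\overline S=G$. By Proposition~\ref{prop:type}, $S\cong\PSL_2(F)$ with $F$ infinite of characteristic $\neq2$. Theorem~\ref{th:dense} gives a surjective homomorphism $G\to\PGL_2(K)$, where $K\supseteq F$ is algebraically closed. As $G$ is simple, this is an isomorphism.
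\end{proof}

\subsection{Notation and strategy}\label{subsec:notation}
For the rest of this section, $G$, $S$ and $F$ are as in Theorem~\ref{th:dense}. We view elements of $\PGL_2$ as fractional linear maps. For $x\in F$ and $a\in F^\times$, define elements of $S$ by
\[u_x:z\mapsto z+x,\qquad t_a:z\mapsto a^2z,\qquad w:z\mapsto -1/z.\]
Put $U=\{u_x:x\in F\}$, $T=\{t_a:a\in F^\times\}$ and $B=UT$. We need three elementary facts.
\begin{enumerate}[(i)]
\item The groups $U$ and $T$ are abelian, $t_au_xt_a^{-1}=u_{a^2x}$, $w^2=1$ and $T^w=T$.
\item $S=B\cup UwB=\langle U,U^w\rangle$.
\item Every $x\in F$ equals $a^2-b^2$ for some $a,b\in F^\times$.
\end{enumerate}
For (iii), choose $c\in F^\times$ with $4c^2\neq\pm x$, and take $a=c+\frac{x}{4c}$ and $b=c-\frac{x}{4c}$.

By (i) and Fact~\ref{fact:closure}, the groups $\du$ and $\dt$ are abelian and $\dt$ normalises $\du$. Hence $\db=\du\,\dt$. We shall obtain $K$ as a quotient of $\du$, show that elements of $\db\cup\du w\db$ have unique coordinates, and use these coordinates to write down a map to which Lemma~\ref{lem:extend} applies.

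\subsection{Finding the field}
In this subsection the group law of $\du$ is written additively. For $t\in\dt$, put $\chi(t)=tu_1t^{-1}\in\du$.

\begin{lemma}\label{lem:ring}
There is a definable multiplication $*$ making $\du$ a commutative ring with identity $u_1$, such that
\begin{enumerate}[(1)]
\item $tvt^{-1}=\chi(t)*v$ for all $t\in\dt$ and $v\in\du$; in particular, $\chi(t)$ is a unit;
\item $x\mapsto u_x$ is a ring embedding of $F$ in $\du$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t\in\dt$, let $\rho(t)$ be the automorphism $v\mapsto tvt^{-1}$ of $\du$. These automorphisms generate a commutative subring $R$ of ${\rm End}(\du)$. Consider the additive map
\[\varepsilon:R\to\du,\qquad r\mapsto r(u_1).\]
By (i) and (iii), the definable set $X=\chi(\dt)-\chi(\dt)$ contains $U$, so $\du=X-X$ by Lemma~\ref{lem:hull}. Thus every element of $\du$ is $\varepsilon(r)$ for some $r$ of the form
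\begin{equation}\label{eq:four}
r=\rho(s_1)-\rho(s_2)+\rho(s_3)-\rho(s_4),\qquad s_1,\dots,s_4\in\dt.
\end{equation}
In particular, $\varepsilon$ is onto. If $r(u_1)=0$, then $r(r'(u_1))=r'(r(u_1))=0$ for all $r'\in R$, so $r=0$. Hence $\varepsilon$ is bijective.

Transport the multiplication of $R$ along $\varepsilon$, so that $\varepsilon(r)*v=r(v)$. This operation is definable, since $v*v'=v''$ holds exactly when some $r$ as in \eqref{eq:four} satisfies $r(u_1)=v$ and $r(v')=v''$. Taking $r=\rho(t)$ gives (1). For (2), write $x=a^2-b^2$ as in (iii) and take $r=\rho(t_a)-\rho(t_b)$. Then $\varepsilon(r)=u_x$, so $u_x*u_y=r(u_y)=u_{xy}$.
\end{proof}

\begin{lemma}\label{lem:field}
There are a definable algebraically closed field $K\supseteq F$ and a definable surjective ring homomorphism $\pi:\du\to K$ with $\pi(u_x)=x$ for all $x\in F$.
\end{lemma}

\begin{proof}
Let $M$ be a proper definable ideal of $\du$ of largest rank, and let $v\in\du\setminus M$. The ideal $I=M+v*\du$ is definable. The quotient $I/M$ is a non-zero $F$-vector space, hence infinite. So $\rk(I)>\rk(M)$, and $I=\du$. Therefore $K=\du/M$ is a field. Let $\pi$ be the quotient map, and identify $F$ with its image under $x\mapsto\pi(u_x)$. Being infinite, $K$ is algebraically closed by Fact~\ref{fact:mac}.
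\end{proof}

\subsection{Uniqueness of coordinates}

\begin{lemma}\label{lem:unique}
We have $\db=\du\rtimes\dt$. The sets $\db$ and $\du w\db$ are disjoint, and each element of the latter is $vwb$ for a unique pair $(v,b)\in\du\times\db$.
\end{lemma}

\begin{proof}
Choose $a\in F^\times$ with $a^2\neq1$. By Lemma~\ref{lem:ring}, an element of $\du$ commuting with $t_a$ is annihilated by the unit $u_{a^2-1}$. So $C_{\du}(T)=1$. In particular $\du\cap\dt=1$, which is the first claim. Also $\du\cap\du^w=1$, because this group centralises $\langle U,U^w\rangle=S\geqslant T$.

Now $\db^w$ contains $T$, and its derived subgroup lies in $\du^w$. Hence
\[[\du\cap\db^w,\,T]\leqslant\du\cap\du^w=1,\]
and so $\du\cap\db^w\leqslant C_{\du}(T)=1$. It follows that $w\notin\db$, which gives disjointness. Finally, if $vwb=v'wb'$, then $v^{-1}v'\in\du\cap\db^w=1$, so $v=v'$ and $b=b'$.
\end{proof}

\subsection{Identification of $G$}

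\begin{proof}[Proof of Theorem~\ref{th:dense}]
Regard $\PSL_2(F)$ also as a subgroup of $\PGL_2(K)$. By Lemma~\ref{lem:unique}, the formulas
\begin{align*}
f(vt)&=\bigl(z\mapsto\pi(\chi(t))\,z+\pi(v)\bigr) &&(v\in\du,\ t\in\dt),\\
f(vwb)&=f(v)\,w\,f(b) &&(v\in\du,\ b\in\db)
\end{align*}
give a well-defined definable map $f:\db\cup\du w\db\to\PGL_2(K)$. Since $f(u_xt_a)$ is the map $z\mapsto a^2z+x$, the restriction of $f$ to $B$ is the natural inclusion. So is its restriction to $S=B\cup UwB$, by the second formula. By Lemma~\ref{lem:extend}, this inclusion extends to a definable homomorphism $\theta:G\to\PGL_2(K)$.

The restrictions of $\theta$ and $f$ to $\du$ are definable homomorphisms which agree on $U$, so they are equal. Thus the image of $\theta$ contains all translations $z\mapsto z+k$ with $k\in K$, as well as $w$. These generate $\PSL_2(K)$, which equals $\PGL_2(K)$ because $K$ is algebraically closed.
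\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{Connected groups}
The homomorphism in Theorem~\ref{th:dense} need not be injective. For example, the two complex embeddings of $F=\mathbb Q(\sqrt2)$ make $\PSL_2(F)$ dense in $\PGL_2(\mathbb C)\times\PGL_2(\mathbb C)$. However, supertightness can take the place of simplicity. The following statement contains \cite[Theorem 1.3]{KU}, where $S_n$ is the socle of $P_n$.

\begin{corollary}
Let $\alpha$ be a supertight automorphism of a connected group $G$ of finite Morley rank. Suppose that, for each $n\geqslant1$, the group $P_n=C_G(\alpha^n)$ has a normal subgroup $S_n\cong\PSL_2(F_n)$, with $F_n$ infinite of characteristic $\neq2$, such that $\overline{S_n}=G$ and $C_{P_n}(S_n)=1$. Then $G\cong\PGL_2(K)$ for an algebraically closed field $K$ of characteristic $\neq2$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{th:dense} to $S_1$, and let $N$ be the kernel. Each $S_m$ is simple and dense, so $N\cap S_m=1$, and therefore $N\cap P_m\leqslant C_{P_m}(S_m)=1$.

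The definable normal subgroups $\alpha^j(N)$ have infinite simple quotients. If $k$ of them are distinct, then $G$ maps onto the product of these $k$ quotients, so $k\leqslant\rk(G)$. Hence $\alpha^n(N)=N$ for some $n\geqslant1$, and tightness of $\alpha^n$ gives $N^\circ=\overline{N^\circ\cap P_n}=1$. Being finite and $\alpha^n$-invariant, $N$ lies in some $P_m$. So $N=1$.
\end{proof}

\subsection{Other Lie types}
The Pr\"ufer rank was used only to determine the type of $S$, and Lemmas~\ref{lem:hull} and~\ref{lem:extend} do not depend on that type. By Theorem~\ref{th:ugurlu}, a positive answer to the following question would give the analogue of Theorem~\ref{th:main} in every Pr\"ufer rank.

\begin{question}
Must a simple group of finite Morley rank be algebraic if it has a dense subgroup which is a (twisted) Chevalley group over an infinite field?
\end{question}

\end{document}
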